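\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}
\title{Randomly weighted matchings in pseudo-random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a pseudo-random $\alpha n$-regular bipartite graph, add $m\gg n^{49/25}$ random edges, where $m=o(n^2)$, and give all edges independent exponential weights. Frieze showed that the expected minimum weight of a perfect matching tends to $\pi^2/(6\alpha)$. We give a short, self-contained proof. Both the upper and the lower bound come from applying Jensen's inequality to the probability that a vertex is left uncovered. The proof needs no lower bound on $m$.
\end{abstract}

\section{Introduction}
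A small random perturbation can make an arbitrary instance of a problem behave like a typical one. Spielman and Teng \cite{ST} showed this for the simplex algorithm, and Bohman, Frieze and Martin \cite{BFM} showed it for Hamilton cycles in dense graphs. Frieze \cite{F} studied a weighted version, in which a dense regular graph receives extra random edges and then random edge weights.

The principal result of \cite{F}, Theorem 3 there, concerns perfect matchings, and it is the subject of this note. The results of \cite{F} on spanning trees and shortest paths are independent of it and we do not revisit them. As in \cite{F}, we write $x_n\approx y_n$ for $x_n=(1+o(1))y_n$ and $x_n\gtrsim y_n$ for $x_n\geq(1-o(1))y_n$.

\subsection{Bipartite matchings}
Let $H$ be a bipartite graph with vertex classes $A,B$ of size $n\geq2$, and suppose that it has a perfect matching. Give each edge $(a,b)$ an independent exponential weight $w(a,b)$ of mean one, and let $C(H)$ be the minimum weight of a perfect matching.

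Aldous \cite{A92,A01} proved that $\E\,C(K_{n,n})\to\zeta(2)=\pi^2/6$. The exact value $\sum_{k\le n}k^{-2}$ was established by Linusson and W\"astlund \cite{LW} and by Nair, Prabhakar and Sharma \cite{NPS}, and W\"astlund \cite{W} later found a short proof. Frieze and Johansson \cite{FJ} adapted that proof to random bipartite graphs, and \cite{F} adapted it to the following setting.

Fix $0<\alpha\leq 1$ and $0<\varepsilon<1$. An $\alpha n$-regular bipartite graph $G$ on $A\cup B$ is \emph{pseudo-random}, in the sense of Thomason \cite{Th}, if
\begin{equation}\label{quasi}
\big||N(a)\cap N(a')|-\alpha^2n\big|\leq\mu=O(n^{1-\varepsilon})\quad\text{for all distinct }a,a'\in A,
\end{equation}
where $N(\cdot)$ denotes the neighborhood. We form $G(m)$ by adding $m$ edges, chosen uniformly from the non-edges of $G$ between $A$ and $B$.

\begin{theorem}\label{main}
If $G$ is a pseudo-random $\alpha n$-regular bipartite graph and $0\leq m=o(n^2)$, then
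\[
\E\,C(G(m))\approx\frac{\zeta(2)}{\alpha}=\frac{\pi^2}{6\alpha}.
\]
\end{theorem}

This is Theorem 3 of \cite{F} without its hypothesis $m\gg n^{49/25}$. We deduce it from two bounds for a fixed graph. If $H$ is $d$-regular, let $K$ be its $A\times B$ adjacency matrix and $J$ the all-ones matrix. Put $Q=K-\frac dnJ$, and let $\lambda$ be the Euclidean operator norm of $Q$.

\begin{theorem}\label{bounds}
Let $H$ be a bipartite graph on $A\cup B$ with a perfect matching.
\begin{enumerate}
\item[(a)] If $H$ is $d$-regular and $\lambda\leq d/20$, then
\[
\E\,C(H)\leq\frac nd\left(\zeta(2)+O\left(\frac{(\lambda+1)\log^2n}{d}\right)\right).
\]
\item[(b)] If every vertex of $A$ has degree at most $d$, then $\E\,C(H)\gtrsim\zeta(2)n/d$ as $n,d\to\infty$, uniformly in $H$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}
The proof in \cite{F} builds the matching by successive augmenting paths. It has to follow the number of uncovered neighbors of the last $A$-vertex of each path. This vertex is chosen by the weights, and most of the work goes into bounding how often it is atypical and how often it repeats. We do not follow this process. We look at a single optimal partial matching and average over all of its uncovered vertices, after which one application of the norm bound on $Q$ gives the main term. We use no earlier result on random matchings, not even the limit for $K_{n,n}$.

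Several ingredients are borrowed. Matching a growing subset of $A$, the nesting property (Lemma \ref{nest}) and the use of an extra vertex come from \cite{W}, and in part go back to Buck, Chan and Robbins \cite{BCR}. Taking the subset at random is as in \cite{FJ,F}. Lemma \ref{new} is a finite form of the cavity equation of M\'ezard and Parisi \cite{MP}, see also \cite{A01}. Related computations with dual variables appear in Dyer, Frieze and McDiarmid \cite{DFM} and in Mordant \cite{M}. Our use of $Q$ is the expander mixing argument \cite{AC}. Lemma \ref{short} is a version of the alternating path argument of Talagrand \cite{Ta} and Frieze and Sorkin \cite{FS}, which is also used in \cite{FJ,F}. What we have not seen before is the derivation of the limit from the two inequalities in Lemmas \ref{delete} and \ref{twin}.

\section{Bipartite matchings}
With probability one, distinct sets of edges have distinct weights, and we assume this throughout. For $R\subseteq A$, let $M(R)$ be the lightest matching of $R$ into $B$. Let $c(R)$ be its weight and $U=U(R)$ the set of vertices of $B$ that it leaves uncovered. Define
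\[
u_a=u_a(R)=\begin{cases}c(R)-c(R-a)&a\in R,\\0&a\in A\setminus R,\end{cases}
\qquad\qquad S_b=\sum_{a\in N(b)}u_a\quad(b\in B).
\]
These quantities are nonnegative.

Let $R$ be a uniformly random $r$-subset of $A$, independent of the weights, and put $L_r=\E\sum_{a}u_a$. Deleting a random element of $R$ leaves a uniformly random $(r-1)$-subset. So $L_r/r$ is the increase in $\E\,c(R)$ from size $r-1$ to size $r$, and
\begin{equation}\label{tele}
\E\,C(H)=\sum_{r=1}^n\frac{L_r}{r}.
\end{equation}
We will compare $\frac dnL_r$ with $\log\frac{n}{n-r}$, from above and from below. The constant $\zeta(2)$ then comes from the increasing function
\begin{equation}\label{zeta}
f(t)=\frac1t\log\frac1{1-t}=\sum_{k\geq1}\frac{t^{k-1}}{k},\qquad\text{for which}\quad\int_0^1f(t)\,dt=\zeta(2).
\end{equation}

\subsection{Proof details}
The first two lemmas hold for a fixed set $R$ in any bipartite graph in which $R$ can be matched into $B$. The classes need not have the same size.

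\begin{lemma}\label{nest}
For each $a\in R$ there is a vertex $\beta(a)\in B$ with $U(R-a)=U(R)\cup\{\beta(a)\}$.
\end{lemma}
\begin{proof}
In the symmetric difference of $M(R)$ and $M(R-a)$, the vertex $a$ has degree one and every other vertex of $A$ has degree zero or two. Suppose that some nontrivial component avoids $a$. Exchanging the two matchings on it gives new matchings of $R$ and of $R-a$ with the same combined weight. One of these is lighter than the optimum, which is impossible. So the symmetric difference is a single path from $a$ to a vertex $\beta(a)\in B$, and its first and last edges lie in $M(R)$.
\end{proof}

\begin{lemma}\label{new}
Add a vertex $b^*$ to $B$, joined to a set $N\subseteq A$ by edges with new independent exponential weights of mean one. Let $M^*$ be the lightest matching of $R$ in the enlarged graph. Then either $M^*=M(R)$, or $M^*=M(R-a)\cup\{(a,b^*)\}$ for some $a\in N\cap R$ with $w(a,b^*)<u_a$. Moreover,
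\[
\Pr(M^*\text{ does not cover }b^*\mid\text{old weights})=\exp\Big(-\sum_{a\in N}u_a\Big).
\]
\end{lemma}
\begin{proof}
The lightest matching of $R$ that avoids $b^*$ has weight $c(R)$. The lightest that uses $(a,b^*)$ is $M(R-a)\cup\{(a,b^*)\}$, of weight $c(R)-u_a+w(a,b^*)$. So $b^*$ is uncovered exactly when $w(a,b^*)>u_a$ for all $a\in N\cap R$. Given the old weights, these events are independent and have probabilities $e^{-u_a}$.
\end{proof}

For the upper bound, the new vertex will be a vertex of $H$ that we remove and put back. For the lower bound, it will be a copy of a vertex of $H$.

\subsubsection{Upper bound}
\begin{lemma}\label{delete}
For every $R\subseteq A$ and $b\in B$ we have $\E\big(\one_{\{b\in U\}}\,e^{S_b}\big)\leq1$.
\end{lemma}
\begin{proof}
If $R$ cannot be matched in $H-b$, then $b\notin U$ always. Otherwise let $u_a'$ be the value of $u_a$ in $H-b$, and put $S_b'=\sum_{a\in N(b)}u'_a$. Lemma \ref{new}, applied to $H-b$ with $b$ as the new vertex, gives
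\[
\Pr(b\in U\mid\text{weights of }H-b)=e^{-S_b'}.
\]
If $b\in U$, then by Lemma \ref{nest} none of the matchings $M(R)$ and $M(R-a)$, $a\in R$, uses $b$. They are therefore also optimal in $H-b$, and $S_b=S_b'$. Since $S_b'$ is determined by the weights of $H-b$, the expectation equals $\E(e^{-S_b'}e^{S_b'})=1$.
\end{proof}

Now let $H$ be as in Theorem \ref{bounds}(a), and let $R$ be a random $r$-set with $1\le r<n$. We sum Lemma \ref{delete} over $b$ and divide by $|U|=n-r$. Jensen's inequality then gives
\begin{equation}\label{jensen}
\E\Big(\frac1{n-r}\sum_{b\in U}S_b\Big)\leq\log\E\Big(\frac1{n-r}\sum_{b\in U}e^{S_b}\Big)\leq\log\frac{n}{n-r}.
\end{equation}
Let $D$ be the maximum of $u_a(R')$ over all $a\in R'\subseteq A$. The vector $u=(u_a)_{a\in A}$ has Euclidean norm at most $D\sqrt r$, so
\[
\sum_{b\in U}S_b=u^{T}K\one_U=\frac dn(n-r)\sum_au_a+u^{T}Q\one_U\geq\frac dn(n-r)\sum_au_a-\lambda D\sqrt{r(n-r)}.
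\]
Substituting this into \eqref{jensen}, we obtain
\[
\frac dn\cdot\frac{L_r}{r}\leq\frac1nf\Big(\frac rn\Big)+\frac{\lambda\,\E D}{\sqrt{r(n-r)}}.
\]
Sum over $1\leq r<n$. The first terms add up to at most $\zeta(2)$ by \eqref{zeta}, since $f$ is increasing. By convexity, $\sum_r(r(n-r))^{-1/2}\leq\int_0^n(x(n-x))^{-1/2}dx=\pi$. The remaining term of \eqref{tele} is $L_n/n\leq\E D$. Hence
\[
\E\,C(H)\leq\frac nd\big(\zeta(2)+(\pi\lambda+1)\,\E D\big).
\]
Lemma \ref{short} below shows that $\E D=O(d^{-1}\log^2n)$, and Theorem \ref{bounds}(a) follows.

\subsubsection{Lower bound}
\begin{lemma}\label{twin}
For every $R\subseteq A$ we have $\sum_{b\in B}\E\,e^{-S_b}\leq n-|R|+\E\sum_au_a$.
\end{lemma}
\begin{proof}
Fix $b$ and apply Lemma \ref{new} to $H$ with $N=N(b)$. Interchanging $b$ and $b^*$ preserves the distribution of the enlarged weighted graph, so
\[
\E\,e^{-S_b}=\Pr(M^*\text{ does not cover }b^*)=\Pr(M^*\text{ does not cover }b).
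\]
Suppose that $M^*$ does not cover $b$. By Lemmas \ref{nest} and \ref{new}, either $b\in U$, or there is an $a\in N(b)\cap R$ with $\beta(a)=b$ and $w(a,b^*)<u_a$. Given the weights of $H$, the last inequality has probability $1-e^{-u_a}\leq u_a$. Therefore
\[
\E\,e^{-S_b}\leq\Pr(b\in U)+\E\sum_{a\in R:\,\beta(a)=b}u_a.
\]
Now sum over $b$.
\end{proof}

Let $H$ be as in Theorem \ref{bounds}(b), and let $R$ be a random $r$-set. The degree bound gives $\sum_bS_b\leq d\sum_au_a$. By Jensen's inequality and Lemma \ref{twin},
\[
\exp\Big(-\frac dnL_r\Big)\leq\frac1n\sum_{b\in B}\E\,e^{-S_b}\leq1-\frac rn+\frac{L_r}{n}.
\]
Fix $0<\delta<1$, and let $d$ be so large that $\delta d\geq\log(1/\delta)$. Then for $1\le r\le n$,
\[
\frac dnL_r\geq\log\frac1{1-r/n+\delta}.
\]
Indeed, this follows from the previous display if $L_r\leq\delta n$, and otherwise the left side exceeds $\delta d\geq\log(1/\delta)$. By \eqref{tele},
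\[
\frac dn\,\E\,C(H)\geq\sum_{\delta n<r\leq n}\frac1r\log\frac1{1-r/n+\delta}\;\longrightarrow\;\int_\delta^1\frac1t\log\frac1{1-t+\delta}\,dt\qquad\text{as }n\to\infty.
\]
As $\delta\downarrow0$, the integral increases to $\zeta(2)$, by \eqref{zeta} and monotone convergence. This proves Theorem \ref{bounds}(b).

\subsubsection{Light augmenting paths}
It remains to bound $D$. A crude estimate is enough.

\begin{lemma}\label{short}
If $H$ is $d$-regular and $\lambda\leq d/20$, then $\E D=O(d^{-1}\log^2n)$.
\end{lemma}
\begin{proof}
Call a pair of sets $X\subseteq A$, $Y\subseteq B$ \emph{big} if the smaller set has size $k\geq1$ and the larger has size at least $n-2k$. The larger set then has size at least $\max\{k,n-2k\}\geq n/3$. The rows and columns of $Q$ sum to zero, so replacing the larger set by its complement only changes the sign of $\one_X^TQ\one_Y$. Hence the number of edges between $X$ and $Y$ is
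\[
\frac dn|X||Y|+\one_X^TQ\one_Y\geq\frac{dk}{3}-\lambda\sqrt{k\cdot2k}\geq\frac{dk}4.
\]
Let $\tau$ be the least number such that every big pair is joined by an edge of weight at most $\tau$. Call the edges of weight at most $\tau$ \emph{light}. For each $k$ there are at most $2n^k(n+1)^{2k}\leq(2n)^{3k}$ big pairs. So for $s\geq1$,
\[
\Pr\Big(\tau>\frac4d\big(3\log(2n)+s\big)\Big)\leq\sum_{k\geq1}e^{-ks}\leq2e^{-s},
\]
and $\E\tau=O(d^{-1}\log n)$. We finish by showing that $D\leq(2\log_2n+1)\tau$.

Fix $a\in R\subseteq A$, and put $M=M(R-a)$ and $X_0=\{a\}$. At step $i\ge0$, let $Y_i$ be the set of vertices of $B$ with no light edge to $X_i$. If $M$ leaves some vertex of $B\setminus Y_i$ uncovered, stop. Otherwise form $X_{i+1}$ by adding to $X_i$ the $M$-partners of the vertices of $B\setminus Y_i$. If we stop at step $\ell$, then tracing back gives an $M$-augmenting path from $a$ with at most $\ell+1$ edges outside $M$, all of them light. Thus $u_a(R)\leq(\ell+1)\tau$.

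Suppose that we do not stop at step $i$. Then $|X_{i+1}|\geq n-|Y_i|$, and $Y_i$ is nonempty because it contains $U(R-a)$. No light edge joins $X_i$ to $Y_i$, so this pair is not big. There are two cases.
\begin{itemize}
\item If $|X_i|\leq|Y_i|$, then $|Y_i|<n-2|X_i|$, and so $|X_{i+1}|>2|X_i|$.
\item If $|X_i|>|Y_i|$, then $n-|X_i|>2|Y_i|\geq2$, and so $n-|X_{i+1}|<\frac12(n-|X_i|)$.
\end{itemize}
The sets $X_i$ increase, so each case occurs at most $\log_2n$ times. Hence we stop at a step $\ell\leq2\log_2n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Being regular, $G$ has a perfect matching. For $H=G$ and $d=\alpha n$ we have $QQ^T=KK^T-\alpha^2nJ$. The diagonal entries of this matrix lie in $[0,n]$, and by \eqref{quasi} the others have absolute value at most $\mu$. Its largest eigenvalue is at most its largest absolute row sum, so $\lambda^2\leq n+\mu n$ and $\lambda=O(n^{1-\varepsilon/2})$. Adding edges cannot increase the minimum weight, so Theorem \ref{bounds}(a) gives
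\[
\E\,C(G(m))\leq\E\,C(G)\leq\frac{\zeta(2)}{\alpha}+O(n^{-\varepsilon/2}\log^2n).
\]
The number of added edges at a vertex of $A$ is hypergeometric with mean $m/n=o(n)$. By the Chernoff--Hoeffding bound, it exceeds $m/n+n^{2/3}$ with probability at most $e^{-2n^{1/3}}$. So with probability $1-o(1)$, every vertex of $A$ has degree at most $(\alpha+o(1))n$ in $G(m)$. Applying Theorem \ref{bounds}(b) to each such outcome gives $\E\,C(G(m))\gtrsim\zeta(2)/\alpha$. \qed

\section{Final remarks}
The randomness of the added edges was used only to bound the degrees. Density is not essential either: Theorem \ref{bounds} gives $\E\,C(H)\approx\zeta(2)n/d$ for all $d$-regular bipartite graphs with $(\lambda+1)\log^2n=o(d)$. The case $H=K_{n,n}$, where $\lambda=0$, is Aldous's limit.

Frieze \cite{F} conjectured that pseudo-randomness can be dropped from Theorem \ref{main} when $m$ is large enough. Theorem \ref{bounds}(b) proves the lower bound in this conjecture. We have not proved the upper bound. Inequality \eqref{jensen} holds in every graph with a perfect matching, but it controls $S_b$ only at uncovered vertices, and we needed $\lambda$ to be small in order to pass from these to all of $B$.

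\end{document}
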